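\documentclass[11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathbb P}

\title{Real interpolation of Sobolev spaces on nested fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the real interpolation spaces between the Korevaar-Schoen-Sobolev spaces $W^{1,p_0}$ and $W^{1,p_1}$ of a nested fractal, for all $1<p_0<p_1<\infty$. Interpolation gives the Sobolev space $W^{1,p}$ if and only if the boundary points of the fractal are joined by unique arcs, as in the Vicsek set. On every other nested fractal it gives either the constants or a fractional Sobolev space, whose norm is non-local. Both outcomes occur on the Sierpinski gasket.
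\end{abstract}

\tableofcontents

\section{Introduction}

First order Sobolev spaces on fractals can be defined through renormalized discrete $p$-energies, see \cite{HPS,CGQ,MS}, or as critical Besov-Lipschitz spaces in the manner of Korevaar and Schoen. On nested fractals the two definitions are now known to agree for every $p>1$ \cite{GYZ,CGYZ}, and the theory at a fixed exponent is well developed \cite{KS1}. Much less is known about how the spaces $W^{1,p}$ with different exponents are related. In $\R^n$, and on doubling spaces in the range where a Poincar\'e inequality holds, they form a real interpolation scale \cite{DS,Badr}:
\begin{equation}\label{scale}
(W^{1,p_0},W^{1,p_1})_{\theta,p}=W^{1,p},\qquad \frac1p=\frac{1-\theta}{p_0}+\frac{\theta}{p_1}.
\end{equation}

Baudoin and Chen \cite{BC} proved \eqref{scale} on the Vicsek set, using a weak gradient carried by the skeleton of the fractal. They left the other nested fractals, notably the Sierpinski gasket, for later study. Sobolev spaces on further tree-like sets were described in \cite{ChGYZ,CV}, but loops create obstacles. Kajino and Shimizu \cite{KS2} showed that energy measures with different exponents are mutually singular on the gasket. Anttila, Eriksson-Bique and Shimizu \cite{AES} found Laakso-type spaces on which $W^{1,p_0}\cap W^{1,p_1}$ contains only constants, and they note that this question is open on the gasket. To our knowledge, the left side of \eqref{scale} had not been identified on any nested fractal with loops.

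The goal of this paper is to identify it on all nested fractals. We say that a nested fractal is of \emph{Vicsek type} if any two of its boundary points are joined by exactly one arc. We prove in Theorem \ref{main} that \eqref{scale} holds for all exponents on fractals of Vicsek type, and for no exponents on any other nested fractal. On those other fractals, as soon as $W^{1,p_0}\cap W^{1,p_1}$ contains a nonconstant function,
\begin{equation}\label{besov}
\|f\|^p_{(W^{1,p_0},W^{1,p_1})_{\theta,p}}\simeq\int_K\int_K\frac{|f(x)-f(y)|^p}{|x-y|^{d_h+\alpha p}}\,d\mu(x)\,d\mu(y),
\qquad \alpha=(1-\theta)\alpha_{p_0}+\theta\alpha_{p_1}.
\end{equation}
Here $d_h$ is the Hausdorff dimension and $\alpha_q$ is the critical exponent defining $W^{1,q}$. Thus interpolation between two local energies produces a non-local one. In particular, the right side of \eqref{besov} is at most a constant times $\|f\|_{W^{1,p_0}}^{(1-\theta)p}\|f\|_{W^{1,p_1}}^{\theta p}$. This Gagliardo-Nirenberg inequality fails for every nonconstant function of $W^{1,p_0}\cap W^{1,p_1}$ on the interval and on the Vicsek set. As a complement, we read off from the function $q\mapsto\alpha_q$ when \eqref{besov} applies. On the gasket it applies to uncountably many pairs of exponents, while for other pairs the interpolation space is trivial.

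To prove \eqref{besov} we place each $W^{1,p_i}$ between the Lorentz sequence spaces $\ell^{p_i,1}$ and $\ell^{p_i,\infty}$, with one weight and one expansion for both exponents. The idea of interpolating through weak type estimates is due to Cohen, Dahmen, Daubechies and DeVore \cite{CDDD}, who used it for $BV(\R^n)$. A weak type characterization of $p$-energies, with a different weight, was recently obtained in \cite{BPY}. For the weight imposed by our problem, the weak type inequality is false on the Vicsek set. The main point is that the Vicsek geometry is the only obstruction once the intersection is nontrivial. We show this by following the energy of a $p$-harmonic function along a Markov chain, which for $p=2$ goes back to Kusuoka \cite{Kus}. We also test functions against harmonic ones, much as optimal flows are used in \cite{AES}. The exponents $1$ and $\infty$, and infinitely ramified fractals, are not treated.

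\paragraph{Notations:}
\begin{enumerate}
\item We write $a\lesssim b$ if $a\le Cb$, and $a\simeq b$ if $a\lesssim b\lesssim a$. Unless stated otherwise, the constants $c,C$ may depend on the fractal and the exponents, but not on functions, cells or levels.
\item Sobolev and Besov spaces are regarded as Banach spaces modulo constants.
\item The conjugate exponent of $q$ is $q'$. For the real method we refer to \cite{BL}.
\end{enumerate}

\section{Preliminaries and notations}

\subsection{Nested fractals}

Let $L>1$, and let $F_i(x)=L^{-1}x+a_i$, $1\le i\le N$, be maps of $\R^d$ satisfying the open set condition. Let $K$ be their attractor, $d_h=\log N/\log L$ its dimension, and $\mu$ its normalized Hausdorff measure. Let $V_0$ be the set of essential fixed points, that is, of fixed points $x$ such that $F_i(x)=F_j(y)$ for some fixed point $y$ and some $i\ne j$.

Put $W_n=\{1,\dots,N\}^n$ and $W_*=\bigcup_{n\ge0}W_n$. For $w\in W_n$ we write $|w|=n$, $F_w=F_{w_1}\circ\dots\circ F_{w_n}$, $K_w=F_w(K)$ and $V_w=F_w(V_0)$. We call $K_w$ an $n$-cell, and we set $V_n=\bigcup_{w\in W_n}V_w$.

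Throughout, $K$ is a \emph{nested fractal} \cite{Lin}. This means that:
\begin{itemize}
\item $K$ is connected and $\#V_0\ge2$;
\item $K_w\cap K_v=V_w\cap V_v$ for distinct $w,v\in W_n$;
\item the reflection exchanging any two points of $V_0$ permutes the $n$-cells, together with their boundaries $V_w$, for every $n$.
\end{itemize}
These reflections generate a finite group $G$, which acts on $W_n$ and acts transitively on $V_0$. We use the following standard facts, see \cite{Lin,Kig}. The sets $V_n$ increase to a dense subset of $K$, and $V_{n+k}\cap K_w=F_w(V_k)$ for $w\in W_n$. A set of diameter $L^{-n}$ meets a bounded number of $n$-cells. The set $K$ is arcwise connected.

An \emph{$n$-crossing} is an arc in an $n$-cell $K_w$ which joins two points of $V_w$. An arc with endpoints in $V_n$ is divided by $V_n$ into finitely many $n$-crossings, and every arc contains an $n$-crossing when $n$ is large.

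A \emph{bridge} is an arc which is the only arc of $K$ between its endpoints. Equivalently, none of its subarcs lies on a simple closed curve of $K$. (Arcs are always nondegenerate.) So subarcs of bridges are bridges, and an arc which is a finite concatenation of bridges is a bridge.

\begin{defn}
$K$ is of \emph{Vicsek type} if any two points of $V_0$ are joined by a bridge.
\end{defn}

We use symmetry through the following form of the classical reflection argument.

\begin{lem}\label{reflection}
If $Z\subset K$ is connected and contains two points of $V_0$, then $\bigcup_{\gamma\in G}\gamma Z$ is connected and contains $V_0$.
\end{lem}

\begin{proof}
The union contains $V_0$, and each $\gamma Z$ meets $V_0$. Write $a\sim b$ if $a,b\in V_0$ lie in the same component of the union. This relation is $G$-invariant, and we must show that it has only one class.

Let $x\ne y$ be in $Z\cap V_0$, let $d_0$ be the least distance between points of $V_0$, and let $z\in V_0$ satisfy $|x-z|=d_0$. If $z\neq y$, then $Z$ meets the mirror of the reflection exchanging $y$ and $z$, because $|x-z|\le|x-y|$. So $z\sim x$ in all cases. By transitivity of $G$, any two points at distance $d_0$ are related.

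Suppose that $a\not\sim b$, with $|a-b|$ minimal. Take $z\in V_0$ at distance $d_0$ from $a$, and let $a'$ be the image of $a$ under the reflection exchanging $z$ and $b$. Then $z\sim a$ and $a'\sim b$, so $a\not\sim a'$ and $z\not\sim b$. Since $a$ lies on the same side of the mirror as $z$,
\[
|a-b|^2=|a-z|^2+|a-a'|\,|z-b|\ge d_0^2+|a-b|^2,
\]
which is absurd.
\end{proof}

\subsection{Discrete $p$-energies}

For a function $f$ defined at least on $V_w$, put
\[
o_w(f)=\max_{V_w}f-\min_{V_w}f,\qquad o(f)=o_\emptyset(f).
\]
We use the following existence theorem, see \cite[Theorems 4.2, 5.1 and 6.3]{CGQ} and \cite[Sections 8.3 and 8.4]{KS1}. Strict convexity follows from the Clarkson inequalities in \cite{KS1}.

\begin{thm}\label{eigen}
For every $1<q<\infty$ there exist $\rho_q>1$ and a strictly convex norm $|\cdot|_q$ on $\R^{V_0}/\R$ such that $|\min(u,t)|_q\le|u|_q$ for all $t\in\R$, and
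\[
|u|_q^q=\min\Big\{\rho_q\sum_{i=1}^N|v\circ F_i|_q^q:\ v\in\R^{V_1},\ v|_{V_0}=u\Big\}.
\]
\end{thm}

Here and below, $|f|_q$ is the norm of the restriction of $f$ to $V_0$, so $|f|_q\simeq o(f)$. The energies
\[
\E_q^n(f)=\rho_q^n\sum_{w\in W_n}|f\circ F_w|_q^q
\]
increase with $n$ to a limit $\E_q(f)$, and $\E_q(f)=\rho_q\sum_i\E_q(f\circ F_i)$. A function on $\bigcup_nV_n$ for which $\max_{w\in W_n}o_w$ decays exponentially extends continuously to $K$. This applies to functions of finite energy, since $\rho_q>1$.

By strict convexity, the minimizer in Theorem \ref{eigen} is unique and depends continuously on $u$. By truncation, it lies between $\min u$ and $\max u$. Repeating this extension in every cell gives the \emph{$q$-harmonic} function $h\in C(K)$ with boundary values $u$. It satisfies $\E_q(h)=|u|_q^q$. Every $h\circ F_w$ is $q$-harmonic, and $h(K_w)$ is an interval of length $o_w(h)$.

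A \emph{cut} is a finite set $\mathcal C\subset W_*$ containing exactly one prefix of each infinite word. For every cut,
\begin{equation}\label{cut}
|f|_q^q\le\sum_{w\in\mathcal C}\rho_q^{|w|}|f\circ F_w|_q^q\le\E_q(f).
\end{equation}
Let $h$ be $q$-harmonic. Apply the first inequality to $h+t\varphi$, $t\ge0$, and use the triangle inequality in each term. Since equality holds at $t=0$, we obtain
\begin{equation}\label{pairing}
\frac1q\,\frac{d}{dt}\Big|_{t=0^+}|h+t\varphi|_q^q\le\sum_{w\in\mathcal C}\rho_q^{|w|}\,|h\circ F_w|_q^{q-1}\,|\varphi\circ F_w|_q .
\end{equation}
The left side equals $|h|_q^q$ when $\varphi=h$ on $V_0$.

\subsection{Korevaar-Schoen-Sobolev and Besov spaces}

The spaces $\B^\alpha_{p,\infty}(K)$ and $\B^\alpha_{p,p}(K)$ consist of the functions in $L^p(K,\mu)$ for which, respectively,
\begin{align*}
\|f\|^p_{\B^\alpha_{p,\infty}}&=\sup_{r>0}\frac1{r^{d_h+\alpha p}}\int_K\int_{B(x,r)}|f(x)-f(y)|^p\,d\mu(y)\,d\mu(x),\\
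\|f\|^p_{\B^\alpha_{p,p}}&=\int_K\int_K\frac{|f(x)-f(y)|^p}{|x-y|^{d_h+\alpha p}}\,d\mu(y)\,d\mu(x)
\end{align*}
is finite. For $p>1$ and $\alpha>d_h/p$ these functions have continuous versions, and by \cite{GYZ} we have for $f\in C(K)$
\begin{equation}\label{discrete}
\|f\|^p_{\B^\alpha_{p,\infty}}\simeq\sup_{n\ge0}L^{n(\alpha p-d_h)}\sum_{w\in W_n}o_w(f)^p,\qquad
\|f\|^p_{\B^\alpha_{p,p}}\simeq\sum_{n\ge0}L^{n(\alpha p-d_h)}\sum_{w\in W_n}o_w(f)^p .
\end{equation}
The critical exponent $\alpha_q$ is therefore given by $L^{q\alpha_q-d_h}=\rho_q$, and the Korevaar-Schoen-Sobolev space is
\[
W^{1,q}(K)=\B^{\alpha_q}_{q,\infty}(K)=\{f\in C(K):\E_q(f)<\infty\}.
\]
We equip it with the norm $\E_q^{1/q}$. Using $\limsup_{r\to0}$ instead of $\sup_r$, as in \cite{BC}, gives an equivalent norm \cite{CGYZ}.

\subsection{Characterization of the interpolation spaces}

From now on we fix $1<p_0<p_1<\infty$ and set $\W=W^{1,p_0}(K)\cap W^{1,p_1}(K)$. For $0<\theta<1$ we put
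\[
\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1},\qquad \alpha=(1-\theta)\alpha_{p_0}+\theta\alpha_{p_1}.
\]
The following is our main result. Its proof is completed in Section \ref{sec:proof}.

\begin{thm}\label{main}
Exactly one of the following cases occurs.
\begin{enumerate}
\item[(1)] $K$ is of Vicsek type. Then for every $\theta$,
\[
(W^{1,p_0}(K),W^{1,p_1}(K))_{\theta,p}=W^{1,p}(K).
\]
\item[(2)] $K$ is not of Vicsek type and $\W$ contains a nonconstant function. Then for every $\theta$,
\[
(W^{1,p_0}(K),W^{1,p_1}(K))_{\theta,p}=\B^\alpha_{p,p}(K)\supsetneq W^{1,p}(K).
\]
\item[(3)] $\W$ contains only constants. Then so does $(W^{1,p_0}(K),W^{1,p_1}(K))_{\theta,p}$ for every $\theta$.
\end{enumerate}
The equalities hold with equivalent norms. Case (2) occurs if and only if there is $c>0$ such that $\alpha_p-\alpha\ge c\,\theta(1-\theta)$ for all $\theta$.
\end{thm}

We will work in a normalization adapted to both exponents. Define $\sigma,m>0$ by
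\[
\rho_{p_0}=\sigma^{p_0}/m,\qquad \rho_{p_1}=\sigma^{p_1}/m .
\]
Let $\omega$ be the measure on $W_*$ with $\omega(\{w\})=m^{-|w|}$, and put
\[
g_w(f)=\sigma^{|w|}o_w(f),\qquad M_{r,n}(f)=m^{-n}\sum_{w\in W_n}g_w(f)^r,\qquad \Delta(r)=\log\frac{m\rho_r}{\sigma^r}.
\]
Then $\Delta(p_0)=\Delta(p_1)=0$ and $\E_r^n\simeq e^{n\Delta(r)}M_{r,n}$. Also $L^{\alpha p-d_h}=\sigma^p/m>1$, so \eqref{discrete} gives
\begin{equation}\label{lp}
\|f\|_{\B^\alpha_{p,p}}\simeq\|(g_w(f))_w\|_{\ell^p(\omega)}.
\end{equation}
Since $\Delta(p)=p(\alpha_p-\alpha)\log L$, the last condition of Theorem \ref{main} says that for some $c>0$,
\begin{equation}\label{gap}
\Delta(r)\ge c\min(r-p_0,\,p_1-r),\qquad p_0\le r\le p_1 .
\end{equation}
We call $p_0$ and $p_1$ the \emph{endpoints}. Once an endpoint $q$ is fixed, we use the energy densities
\[
D_w(f)=\sigma^{q|w|}|f\circ F_w|_q^q\simeq g_w(f)^q,\qquad D^*_w(f)=\sigma^{q|w|}\E_q(f\circ F_w).
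\]
Thus $m^{-n}\sum_{w\in W_n}D_w(f)=\E_q^n(f)$ and $m^{-n}\sum_{w\in W_n}D_w^*(f)=\E_q(f)$.

\section{Weak gradients and fractals of Vicsek type}

\subsection{The skeleton and its length measure}

In this subsection and the next, $K$ is of Vicsek type. We extend the weak gradient of \cite{BC} to this setting, where $K$ need not be a tree.

Let $[x,y]$ be the arc joining $x,y\in V_0$, and let $T$ be the union of these arcs. It is a finite tree. Each $\mathcal S_n=\bigcup_{w\in W_n}F_w(T)$ is a finite connected graph. Every crossing has the form $F_w([a,b])$, so $\mathcal S_n\subset\mathcal S_{n+1}$. We put $\mathcal S=\bigcup_n\mathcal S_n$.

\begin{lem}
There exist $\kappa>1$ and a measure $\nu$ on $\mathcal S$ such that $\nu(F_w(E))=\kappa^{-|w|}\nu(E)$ for Borel sets $E\subset\mathcal S$, and each $\mathcal S_n$ is a finite metric graph with length measure $\nu$.
\end{lem}

\begin{proof}
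Let $\ell_n=\#(T\cap V_n)$. By Lemma \ref{reflection} and uniqueness of arcs, the images of any $[x,y]$ under $G$ cover $T$. Hence $\#([x,y]\cap V_n)\simeq\ell_n$. Dividing $[x,y]$ into $n$-crossings gives $\ell_{n+k}\simeq\ell_n\ell_k$. By Fekete's lemma, $\ell_n\simeq\kappa^n$ for some $\kappa$. Crossings have diameter $\lesssim L^{-n}$, so $\kappa\ge L$.

For an arc $\Gamma$ contained in some $\mathcal S_j$, let $\nu(\Gamma)$ be a fixed Banach limit of $\kappa^{-n}\#(\Gamma\cap V_n)$. This quantity is additive under subdivision and has the stated scaling. It is positive, because $\Gamma$ contains a crossing. If $\Gamma$ has diameter at most $L^{-n}$ with $n\ge j$, then it lies in a bounded number of the trees $F_w(T)$, $w\in W_n$, so $\nu(\Gamma)\lesssim\kappa^{-n}$. Thus $\nu$ is a continuous and strictly increasing length along every edge.
\end{proof}

\subsection{Weak gradients}

We regard the elements of $L^q(\mathcal S,\nu)$ as one-forms, so they change sign with the orientation of an edge. A form is \emph{exact} if it is the derivative $\partial f$ of a function which is absolutely continuous on every $\mathcal S_n$.

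\begin{thm}\label{vicsek}
Let $K$ be of Vicsek type and $1<q<\infty$. Then $\rho_q=\kappa^{q-1}$, and $\partial$ is an isomorphism from $W^{1,q}(K)$ onto the exact forms in $L^q(\mathcal S,\nu)$. There is a bounded projection onto the exact forms which does not depend on $q$. Consequently $\W$ is nontrivial and \eqref{scale} holds.
\end{thm}

\begin{proof}
A form is exact if and only if it is exact on each $F_w(\mathcal S_1)$, $w\in W_*$. Indeed, suppose it has a primitive on $\mathcal S_n$. For $w\in W_n$, a primitive on $F_w(\mathcal S_1)$ can be chosen to agree with that one on the connected set $F_w(T)\supset V_w$. These primitives glue to a primitive on $\mathcal S_{n+1}$.

Choose a spanning tree of $\mathcal S_1$ containing $T$. The remaining edges $e_j$ determine fundamental cycles $Z_j$. These cycles contain no edge of $T$, since $T$ is made of bridges. Let $\xi_j$ be a bounded form supported on $e_j$ with $\int_{Z_j}\xi_j=1$. The map
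\[
\xi\mapsto\xi-\sum_j\Big(\int_{Z_j}\xi\Big)\xi_j
\]
is a bounded projection of $L^q(\mathcal S_1\setminus T)$ for every $q$. A form on $\mathcal S_1$ is exact if and only if this projection fixes its restriction to $\mathcal S_1\setminus T$. Up to a countable set, $\mathcal S$ is the disjoint union of $T$ and the sets $F_w(\mathcal S_1\setminus T)$, $w\in W_*$. The identity on $T$, together with the rescaled projection on each of the other pieces, is the required projection $P$.

If $f$ is absolutely continuous on every $\mathcal S_n$, H\"older's inequality on the trees $F_w(T)$ gives
\begin{equation}\label{v1}
\sup_n\kappa^{(q-1)n}\sum_{w\in W_n}o_w(f)^q\lesssim\int_{\mathcal S}|\partial f|^q\,d\nu .
\end{equation}
In particular, $f$ extends continuously to $K$ when $\partial f\in L^q$.

Conversely, let $f\in C(K)$. On each $F_w(T)$, $w\in W_n$, interpolate $f|_{V_w}$ linearly, giving the value $\min_{V_w}f$ to the branch points outside $V_w$. The resulting functions $f_n$ converge to $f$ uniformly on every $\mathcal S_j$, and $\int_{\mathcal S_n}|\partial f_n|^qd\nu\lesssim\kappa^{(q-1)n}\sum_{W_n}o_w(f)^q$. By weak compactness, if the right side below is finite then $f$ is absolutely continuous on every $\mathcal S_j$, and
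\begin{equation}\label{v2}
\int_{\mathcal S}|\partial f|^q\,d\nu\lesssim\liminf_n\kappa^{(q-1)n}\sum_{w\in W_n}o_w(f)^q .
\end{equation}

Bounded forms supported on $T$ are exact. Apply \eqref{v1} to a primitive of such a form with $\E_q^0(f)>0$. Since $\E_q^n(f)\ge\E_q^0(f)$, we get $\rho_q\ge\kappa^{q-1}$. If this inequality were strict, \eqref{v2} would make all $q$-harmonic functions constant. So $\rho_q=\kappa^{q-1}$, and \eqref{v1} and \eqref{v2} give the isomorphism. The same primitive is a nonconstant element of $\W$.

Finally, the maps $\partial$ and $\partial^{-1}P$ make $W^{1,q}(K)$ a retract of $L^q(\mathcal S,\nu)$ for all $q$ at once. So \eqref{scale} follows from the corresponding identity for Lebesgue spaces.
\end{proof}

\subsection{Harmonic functions with bounded energy density}

We return to an arbitrary nested fractal. The next result detects the Vicsek type from a single harmonic function.

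\begin{prop}\label{flat}
Let $q$ be an endpoint. Suppose that there is a nonconstant $q$-harmonic function $h$ whose nonzero densities $D_w(h)$ are bounded above and below by positive constants. Then $K$ is of Vicsek type.
\end{prop}

\begin{proof}
Call a cell \emph{active} for a harmonic function if the function is not constant on it. Put $\mathrm{Var}_n(f)=\sum_{w\in W_n}o_w(f)$.

\emph{Step 1: $\mathrm{Var}_n(h)$ is bounded.} Since $m^{-n}\sum_{W_n}D_w(h)=|h|_q^q$, there are $\simeq m^n$ active $n$-cells, and on each of them $o_w(h)\simeq\sigma^{-n}$. So $\mathrm{Var}_n(h)\simeq(m/\sigma)^n$.

The left side of \eqref{pairing} is sublinear in $\varphi|_{V_0}$ and is positive for $\varphi=h$. It is therefore positive for $\varphi=\pm\mathbf 1_{\{x\}}$, for some $x\in V_0$ and some sign. Use \eqref{pairing} with this function on $V_n$ and with $\mathcal C=W_n$. Only a bounded number of cells contribute, so
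\[
1\lesssim\rho_q^n\sigma^{-n(q-1)}=(\sigma/m)^n .
\]

\emph{Step 2: some nonconstant $q$-harmonic $f$ has $\mathrm{Var}_n(f)=\mathrm{Var}_0(f)$ for all $n$.} For harmonic $f$, the number $\mathrm{Var}_n(f)$ is the total length of the intervals $f(K_w)$, $w\in W_n$, so it is nondecreasing in $n$. If the claim failed, compactness of the unit sphere of $\R^{V_0}/\R$ would give $k$ and $c>0$ with $\mathrm{Var}_k\ge(1+c)\mathrm{Var}_0$ for all $q$-harmonic functions. Iterating this inside cells contradicts Step 1.

For this $f$ and every $n$, the intervals $f(K_w)$ of the active $n$-cells cover $f(K)$ and have disjoint interiors. This orders the active $n$-cells linearly.

\emph{Step 3: consecutive active cells meet.} Suppose that two active $n$-cells satisfy $f(K_w)=[a,t]$ and $f(K_v)=[t,b]$, with $t\notin f(V_0)$. We claim that $K_w\cap K_v\ne\emptyset$.

Otherwise, lower $f|_{V_n}$ by $s>0$ at those points of $V_w$ where $f=t$. These points belong neither to $V_0$ nor to another active $n$-cell. For small $s$ this operation is a truncation on $V_w$, so it does not increase the term of $w$ in $\E_q^n$. That term is strictly convex in $s$, so its right derivative at $0$ is negative. The inactive cells contribute $O(s^q)$. Hence $\E_q^n$ decreases, which contradicts harmonicity.

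\emph{Step 4: construction of a bridge.} Choose an active cell with $f(K_w)\cap f(V_0)=\emptyset$, and replace $f$ by $f\circ F_w$. Now any two consecutive active $n$-cells meet, for every $n$. The unions of the active $n$-cells are therefore connected, and they decrease to a continuum $\Gamma$ with $f(\Gamma)=f(K)$.

Two points of $\Gamma$ with the same value of $f$ lie in equal or intersecting $n$-cells for every $n$. So $f$ is injective on $\Gamma$, and $\Gamma$ is an arc. Moreover $f$ is locally constant on $K\setminus\Gamma$. A second arc between the endpoints of $\Gamma$ would contain a subarc meeting $\Gamma$ exactly in its two endpoints. The function $f$ would be constant on that subarc, contrary to injectivity. So $\Gamma$ is a bridge.

Rescaling a crossing contained in $\Gamma$, we get a bridge $\Gamma'$ between two points of $V_0$. By Lemma \ref{reflection}, any two points of $V_0$ are joined by an arc made of finitely many subarcs of the bridges $\gamma\Gamma'$, $\gamma\in G$. Such an arc is a bridge.
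\end{proof}

\section{Harmonic functions and weak type inequalities}

\subsection{Boundary values of functions in $\W$}

\begin{lem}\label{span}
If $\W$ contains a nonconstant function, then there is a linear extension operator $\Psi_0:\R^{V_0}\to\W$ with $\Psi_01=1$.
\end{lem}

\begin{proof}
The space $\W$ is stable under $G$, under composition with Lipschitz functions and under $f\mapsto f\circ F_w$. A continuous $f$ belongs to $\W$ as soon as $f\circ F_w\in\W$ for all $w\in W_n$.

For $a,b\in V_0$ write $a\sim b$ if $f(a)=f(b)$ for all $f\in\W$. Some $f\in\W$ separates all the classes. Composing it with Lipschitz functions shows that every function on $V_0$ which is constant on classes extends to an element of $\W$. So it suffices to prove that the classes are points.

Suppose that $x\sim y$ and $x\ne y$. Consider the graph on $V_n$ whose edges are the pairs $\{F_w(a),F_w(b)\}$ with $w\in W_n$ and $a\sim b$. The indicator of the component of $x$ extends, cell by cell, to an element of $\W$. Hence this component contains $y$. Every $f\in\W$ is constant on it. Take a path from $x$ to $y$ in each of these graphs. A subsequential Hausdorff limit of the paths is a continuum, containing $x$ and $y$, on which every $f\in\W$ is constant.

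By Lemma \ref{reflection}, every $f\in\W$ is then constant on $V_0$. Applying this to $f\circ F_w$, we find that $f$ is constant on every $V_w$, and so on $K$. This contradicts the hypothesis.
\end{proof}

\subsection{Dissipation of harmonic functions}

\begin{defn}
An endpoint $q$ is \emph{dissipative} if, for every $r\in(p_0,p_1)$ close enough to $q$, we have $M_{r,n}(h)\to0$ as $n\to\infty$, uniformly over the $q$-harmonic functions $h$ with $o(h)\le1$.
\end{defn}

Fix an endpoint $q$. Put $\varepsilon=1$ if $q=p_0$ and $\varepsilon=-1$ if $q=p_1$. Let $\Sigma$ be the unit sphere of $|\cdot|_q$. For $u\in\Sigma$ with $q$-harmonic extension $h$, let $\PP_u$ be the probability on infinite words which gives mass
\[
\PP_u(w)=m^{-|w|}D_w(h)
\]
to the words beginning with $w$. When $D_w(h)>0$ we put
\[
Y_w=\varepsilon\log D_w(h),\qquad u_w=\frac{(h\circ F_w)|_{V_0}}{|h\circ F_w|_q}\in\Sigma .
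\]
Let $Y_n$ and $u_n$ be these quantities at the prefix of length $n$ of the random word.

The sequence $(u_n)$ is a Markov chain on the compact set $\Sigma$. Given the first $n$ letters, $(Y_{n+j}-Y_n)_{j\ge0}$ has the law of $(Y_j)$ under $\PP_{u_n}$. The chain is Feller: for a letter $i$, the probability $\PP_u(i)$ is continuous in $u$, and the next state is continuous where $\PP_u(i)>0$. For the same reason $u\mapsto\mathbb E_uY_k$ is continuous.

\begin{lem}\label{test}
Let $u\in\Sigma$ and let $\varphi$ be an extension of $u$. For every cut $\mathcal C$, every $r\in[p_0,p_1]$ and every $A\in\R$,
\[
1\lesssim e^{-A|\frac1q-\frac1r|}\Big(\sum_{w\in\mathcal C}m^{-|w|}g_w(\varphi)^r\Big)^{\frac1r}
+\Big(\sum_{w\in\mathcal C,\ Y_w\le A}\PP_u(w)\Big)^{\frac1{q'}}\Big(\sum_{w\in\mathcal C}m^{-|w|}g_w(\varphi)^q\Big)^{\frac1q}.
\]
The constant depends only on $K$ and $q$.
\end{lem}

\begin{proof}
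By \eqref{pairing}, $1\lesssim\sum_{\mathcal C}m^{-|w|}D_w(h)^{1/q'}g_w(\varphi)$. If $Y_w>A$, then
\[
D_w(h)^{1/q'}\le e^{-A|1/q-1/r|}D_w(h)^{1/r'}.
\]
Apply H\"older's inequality with exponent $r$ to these terms, using $\sum_{\mathcal C}m^{-|w|}D_w(h)=1$. Apply it with exponent $q$ to the others.
\end{proof}

\begin{lem}\label{drift}
Each of the following conditions implies that $q$ is dissipative:
\begin{enumerate}
\item[(a)] for every $u\in\Sigma$, $Y_n\to-\infty$ $\PP_u$-almost surely;
\item[(b)] there is $c>0$ such that $\PP_u(Y_n\le-cn)\ge c$ for all $u\in\Sigma$ and all large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi$ be an ergodic stationary law of the chain. Under $\pi$ the increments of $Y$ are stationary, ergodic and integrable, with mean $\int\mathbb E_uY_1\,d\pi(u)$. In case (b) this mean is negative by Birkhoff's theorem. In case (a) it is negative by Kesten's theorem \cite{Kes}, which says that a stationary ergodic integrable sequence whose partial sums tend to $-\infty$ almost surely has negative mean. By ergodic decomposition, the mean is negative for every stationary law.

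It follows that for some $k$ we have $\mathbb E_uY_k<0$ for all $u$. Otherwise choose, for each $k$, a starting point with $\mathbb E_uY_k\ge0$, and average the laws of $u_0,\dots,u_{k-1}$. By the Feller property, a weak limit of these averages is a stationary law with nonnegative mean.

The function
\[
(u,t)\mapsto m^{-k}\sum_{w\in W_k}D_w(h)^t
\]
equals $1$ at $t=1$. Its derivative in $t$ is continuous on $\Sigma\times(0,\infty)$ and equals $\varepsilon\,\mathbb E_uY_k$ at $t=1$. So if $t$ is close to $1$ and $\varepsilon(t-1)>0$, its maximum over $\Sigma$ is less than $1$. Iterating inside cells shows that $M_{tq,n}(h)\to0$ uniformly.
\end{proof}

\begin{prop}\label{dissip}
If $K$ is not of Vicsek type and $\W$ contains a nonconstant function, then both endpoints are dissipative.
\end{prop}

\begin{proof}
Fix an endpoint $q$ and let $r$ be the other one. Apply Lemma \ref{test} to $\varphi=\Psi_0u$ and to the cut obtained by stopping when $Y_w>A$ for the first time, or else at length $n$. By \eqref{cut}, both sums involving $\varphi$ are bounded. Fix $A>0$ so large that the first term can be absorbed, and let $n\to\infty$. We get $c>0$ such that
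\begin{equation}\label{stay}
\PP_u\big(\sup_nY_n\le A\big)\ge c,\qquad u\in\Sigma .
\end{equation}

Let $R>0$. By Proposition \ref{flat}, for every $u\in\Sigma$ there is a word with $\PP_u(w)>0$ and $|Y_w|>R$. This persists near $u$. By compactness there is $c_R>0$ such that
\begin{equation}\label{leave}
\PP_u\big(\sup_n|Y_n|>R\big)\ge c_R,\qquad u\in\Sigma .
\end{equation}

By L\'evy's zero-one law, an event is null if, on that event, its conditional probability given the first $n$ letters does not tend to $1$. We apply this to three kinds of events.
\begin{itemize}
\item The event $\sup_nY_n=\infty$ has conditional probability at most $1-c$ at all times, by \eqref{stay}.
\item For $a\in\mathbb Z$, consider the event that $Y_n<a$ and $Y_n>a+A$ each occur infinitely often. Its conditional probability is at most $1-c$ whenever $Y_n<a$.
\item For $R\in\mathbb N$, the event $\sup_n|Y_n|\le R$ has conditional probability at most $1-c_{2R}$ at all times, by \eqref{leave}.
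\end{itemize}
All these events are null. Outside the first two kinds, $Y_n$ either tends to $-\infty$ or is bounded. The third kind excludes boundedness. So Lemma \ref{drift}(a) applies.
\end{proof}

\subsection{The weak type inequality}

We now pass from harmonic functions to all Sobolev functions.

\begin{thm}\label{weak}
If the endpoint $q$ is dissipative, then for all $f\in W^{1,q}(K)$ and $\lambda>0$,
\[
\omega\{w\in W_*:g_w(f)>\lambda\}\lesssim\lambda^{-q}\E_q(f).
\]
\end{thm}

\begin{proof}
Choose $t>0$, $t\ne1$, and $k$ such that $m^{-k}\sum_{v\in W_k}D_v(h)^t\le\frac14D_\emptyset(h)^t$ for all $q$-harmonic $h$. For a function on $V_k$, write $D=D_\emptyset$ and
\[
\delta=\E_q^k-\E_q^0=m^{-k}\sum_{v\in W_k}D_v-D\ge0 .
\]
The quantity $\delta$ vanishes only for restrictions of harmonic functions. Modulo constants, the set where $D=1$ and $\delta\le1$ is compact. By homogeneity there is therefore $\eta>0$ such that
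\begin{equation}\label{near}
\delta\le\eta D\quad\Longrightarrow\quad m^{-k}\sum_{v\in W_k}D_v^t\le\tfrac12D^t .
\end{equation}

Put $\beta(s)=\min(s,s^t)$. Let $I=[\frac12,1]$ if $t>1$ and $I=[1,2]$ if $t<1$, so that $\beta(s)=s^t$ on $I$. With $c=\frac12\min_I\beta$, we claim that every function on $V_k$ satisfies
\begin{equation}\label{bellman}
m^{-k}\sum_{v\in W_k}\beta(D_v)+c\,\mathbf 1_I(D)\le\beta(D)+C\delta .
\end{equation}
If $\delta>\eta D$, the left side is at most $D+\delta+2cD\le C\delta$. If $\delta\le\eta D$, then by \eqref{near} the first term is at most $\min(D+\delta,\frac12D^t)$. This is always at most $\beta(D)+\delta$, and it is at most $\beta(D)-c$ when $D\in I$. So \eqref{bellman} holds.

Apply \eqref{bellman} to $\sigma^nf\circ F_w$, multiply by $m^{-n}$ and sum over $w\in W_n$. Writing $b_n=m^{-n}\sum_{W_n}\beta(D_w(f))$, we obtain
\[
b_{n+k}+c\,\omega\{w\in W_n:D_w(f)\in I\}\le b_n+C\big(\E_q^{n+k}(f)-\E_q^n(f)\big).
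\]
Since $0\le b_n\le\E_q(f)$, summing over $n$ gives $\omega\{D_w(f)\in I\}\lesssim\E_q(f)$. By homogeneity, $\omega\{s\le D_w(f)\le2s\}\lesssim\E_q(f)/s$ for every $s>0$. Summing over dyadic values of $s$ concludes the proof, because $D_w\simeq g_w^q$.
\end{proof}

\section{Real interpolation of the Sobolev spaces}

\subsection{Molecules}

Theorem \ref{weak} will give one inclusion in \eqref{besov}. For the other we need building blocks in $\W$ whose rescaled copies are almost disjoint in energy. Put $\Theta(s)=\min(s^2,s^{1/2})$.

\begin{defn}
A \emph{molecule} is a function $\psi\in\W$ such that, for both endpoints, $m^{-n}\sum_{w\in W_n}\Theta(D_w^*(\psi))$ decays exponentially in $n$.
\end{defn}

Each $(D_w^*)^{1/q}$ is a seminorm, and $\Theta$ is increasing and doubling. So molecules form a linear space, and the decay is uniform on bounded subsets of its finite dimensional subspaces. A continuous $\psi$ is a molecule as soon as all the $\psi\circ F_i$ are.

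\begin{defn}
A pair of exponents $a<b$ in $(p_0,p_1)$ is \emph{good} if there is $k\ge1$ such that every $u\in\R^{V_0}$ has an extension $\varphi$ to $V_k$ with
\[
M_{a,k}(\varphi)\le\tfrac14o(u)^a,\qquad M_{b,k}(\varphi)\le\tfrac14o(u)^b .
\]
\end{defn}

Such an extension satisfies $o_w(\varphi)\lesssim o(u)$ for $w\in W_k$. By iteration, $k$ may be replaced by any of its multiples.

\begin{lem}\label{molecule}
Suppose that both endpoints are dissipative and that all pairs are good. Then every $u\in\R^{V_0}$ extends to a molecule, and \eqref{gap} holds.
\end{lem}

\begin{proof}
Take $a<b$ in $(p_0,p_1)$, close enough to $p_0$ and $p_1$ for dissipativity to apply, with $a\le2p_0$ and $b\ge p_1/2$. Choose $k$ as in the definition of the good pair $(a,b)$. Take it so large that $M_{a,k}(h)\le\frac14o(h)^a$ for $p_0$-harmonic $h$, and $M_{b,k}(h)\le\frac14o(h)^b$ for $p_1$-harmonic $h$.

Let $\Lambda>1$. We define an extension $\psi$ of $u$ inductively, $k$ levels at a time. Suppose that $\psi$ is defined on $V_n$, where $k$ divides $n$. For $w\in W_n$, write $g_w=g_w(\psi)$, and extend $\psi\circ F_w$ from $V_0$ to $V_k$
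\begin{itemize}
\item $p_0$-harmonically if $g_w<1/\Lambda$,
\item $p_1$-harmonically if $g_w>\Lambda$,
\item by the extension of the good pair $(a,b)$ otherwise.
\end{itemize}
Put $\Phi(g)=g^a+g^b$. In these three cases, $m^{-k}\sum_{v\in W_k}\Phi(g_{wv})$ is at most
\[
\tfrac14g_w^a+Cg_w^b,\qquad Cg_w^a+\tfrac14g_w^b,\qquad \tfrac14\Phi(g_w)
\]
respectively, where $C$ does not depend on $\Lambda$. So we can fix $\Lambda$ such that in all cases
\begin{equation}\label{halving}
m^{-k}\sum_{v\in W_k}\Phi(g_{wv})\le\tfrac12\Phi(g_w).
\end{equation}

Let $q$ be an endpoint. The contribution of $w$ to $\E_q^{n+k}(\psi)-\E_q^n(\psi)$ is zero if the $q$-harmonic rule is used at $w$. Otherwise it is $\lesssim m^{-n}g_w^q\lesssim m^{-n}\Phi(g_w)$. Indeed, in that case $g_w\ge1/\Lambda$ if $q=p_0$, and $g_w\le\Lambda$ if $q=p_1$. Summing over the descendants of $w$ and using \eqref{halving}, we get
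\[
D_w^*(\psi)\lesssim g_w^q+\Phi(g_w)\qquad\text{when $k$ divides $|w|$.}
\]
In particular $\psi\in\W$.

The right side is $\lesssim g_w^{p_0}$ when $g_w\le1$, and $\lesssim g_w^{p_1}$ when $g_w>1$. Since $a\le2p_0$ and $b\ge p_1/2$, it follows that $\Theta(D_w^*(\psi))\lesssim\Phi(g_w)$. Now \eqref{halving} gives the required decay at the levels divisible by $k$. The other levels follow from $D^*_{wv}\le m^{|v|}D_w^*$. So $\psi$ is a molecule.

Finally, take $u$ nonconstant and $n$ divisible by $k$. Then $M_{a,n}(\psi)\lesssim2^{-n/k}$, while $M_{p_0,n}(\psi)$ and $M_{p_1,n}(\psi)$ are bounded. H\"older's inequality gives $c>0$ such that
\[
M_{r,n}(\psi)\lesssim e^{-cn\min(r-p_0,\,p_1-r)},\qquad p_0\le r\le p_1 .
\]
On the other hand, $e^{n\Delta(r)}M_{r,n}(\psi)\simeq\E_r^n(\psi)\ge|u|_r^r>0$. Letting $n\to\infty$ proves \eqref{gap}.
\end{proof}

\subsection{Identification with Lorentz sequence spaces}

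\begin{thm}\label{retract}
Suppose that both endpoints are dissipative and that all pairs are good. Then for $0<\theta<1$ and $1\le s\le\infty$,
\[
(W^{1,p_0}(K),W^{1,p_1}(K))_{\theta,s}=\{f\in C(K):(g_w(f))_w\in\ell^{p,s}(\omega)\},
\]
with equivalent norms. For $s=p$ this space is $\B^\alpha_{p,p}(K)$, and it strictly contains $W^{1,p}(K)$.
\end{thm}

\begin{proof}
\emph{Step 1: the expansion.} By Lemma \ref{molecule} there is a linear extension operator $\Psi$ from $\R^{V_0}$ to the molecules, with $\Psi1=1$. For $z\in\R^{V_1}$, let $\Psi_1z$ be the continuous function with $(\Psi_1z)\circ F_i=\Psi(z\circ F_i)$, and put
\[
Jz=\Psi_1z-\Psi(z|_{V_0}).
\]
Then $Jz$ is a molecule which vanishes on $V_0$, and $J$ is linear on the finite dimensional space $Z=\R^{V_1}/\R$. Fix a norm on $Z$.

For $f\in C(K)$ and for a family $z=(z_w)_{w\in W_*}$ in $Z$, define
\[
(\mathcal Af)_w=\sigma^{|w|}(f\circ F_w)|_{V_1},\qquad
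\mathcal Rz=\Psi(z_\emptyset|_{V_0})+\sum_{n\ge0}\ \sum_{w\in W_n}\sigma^{-n}(Jz_w)\circ F_w^{-1}.
\]
Each term of the double sum is extended by zero outside $K_w$. If $z\in\ell^{q,1}(\omega;Z)$ for an endpoint $q$, then $\sigma^{-|w|}|z_w|\lesssim\rho_q^{-|w|/q}\|z\|$, so the series converges uniformly.

For $z=\mathcal Af$, the partial sum over the levels less than $n$ equals $\Psi((f\circ F_w)|_{V_0})\circ F_w^{-1}$ on each $n$-cell $K_w$. It tends to $f$ by uniform continuity. So $\mathcal R\mathcal Af=f$ modulo constants. Moreover,
\begin{equation}\label{coef}
g_w(f)\lesssim|(\mathcal Af)_w|\simeq\max_ig_{wi}(f).
\end{equation}
By Theorem \ref{weak}, $\mathcal A$ is bounded from $W^{1,q}(K)$ to $\ell^{q,\infty}(\omega;Z)$ for both endpoints.

\emph{Step 2: $\mathcal R$ is bounded from $\ell^{q,1}(\omega;Z)$ to $W^{1,q}(K)$ for both endpoints.} The energy is lower semicontinuous under uniform convergence. After splitting $z$ into dyadic level sets, it therefore suffices to prove that
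\begin{equation}\label{restricted}
\E_q(\mathcal Rz)\lesssim\omega(\mathcal F)
\end{equation}
whenever $z$ is supported on a finite set $\mathcal F$ and $|z_w|\le1$.

Put $\omega_n=\omega(\mathcal F\cap W_n)$. The term $\Psi(z_\emptyset|_{V_0})$ has energy $\lesssim\omega_0$. Let $f_n$ be the inner sum of level $n$ in $\mathcal Rz$. For $w\in W_j$ and any word $v$ we have $D^*_{wv}(f_j)=D_v^*(Jz_w)$. Hence there is $\delta>0$ such that for $j\le n$,
\begin{equation}\label{levels}
D_v^*(f_n)\lesssim\mathbf 1_{\mathcal F}(v)\quad(v\in W_n),\qquad
m^{-n}\sum_{v\in W_n}\Theta(D_v^*(f_j))\lesssim e^{-4\delta(n-j)}\omega_j .
\end{equation}

Take $R$ larger than all the lengths of words in $\mathcal F$. For $v\in W_R$ put $x_j(v)=(\rho_q^R\,\E_q(f_j\circ F_v))^{1/q}$. Then
\[
\E_q\Big(\sum_jf_j\Big)\le\sum_{v\in W_R}\Big(\sum_jx_j(v)\Big)^q,\qquad \sum_{v\in W_R}x_j(v)^q\lesssim\omega_j .
\]
Let $j\le n$. We apply the Cauchy-Schwarz inequality inside each $n$-cell, and then the bound $t^{1/2}\le\eta+\eta^{-3}\Theta(t)$ with $\eta=e^{-\delta(n-j)}$. By \eqref{levels},
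\begin{equation}\label{overlap}
\sum_{v\in W_R}\big(x_j(v)x_n(v)\big)^{q/2}\lesssim\sum_{v\in\mathcal F\cap W_n}m^{-n}D_v^*(f_j)^{1/2}\lesssim e^{-\delta(n-j)}(\omega_j+\omega_n).
\end{equation}

Let $l=\lceil q\rceil\ge2$. Since $q/l\le1$,
\[
\Big(\sum_jx_j\Big)^q\le\Big(\sum_jx_j^{q/l}\Big)^l\le l!\sum_{j_1\le\dots\le j_l}(x_{j_1}\cdots x_{j_l})^{q/l}.
\]
Sum over $v$. Use H\"older's inequality with exponent $l/2$ for $(x_{j_1}x_{j_l})^{q/l}$ and exponent $l$ for each remaining factor. By \eqref{overlap},
\[
\E_q\Big(\sum_jf_j\Big)\lesssim\sum_{j_1\le\dots\le j_l}e^{-2\delta(j_l-j_1)/l}(\omega_{j_1}+\dots+\omega_{j_l})\lesssim\sum_j\omega_j .
\]
This proves \eqref{restricted}.

\emph{Step 3: conclusion.} By \cite[Theorem 5.3.1]{BL},
\[
(\ell^{p_0,1},\ell^{p_1,1})_{\theta,s}=(\ell^{p_0,\infty},\ell^{p_1,\infty})_{\theta,s}=\ell^{p,s}.
\]
So $\mathcal A$ maps the interpolation space boundedly into $\ell^{p,s}(\omega;Z)$, and $\mathcal R$ maps $\ell^{p,s}(\omega;Z)$ boundedly into the interpolation space. Together with $\mathcal R\mathcal A=\mathrm{id}$ and \eqref{coef}, this proves the first assertion. The case $s=p$ is then \eqref{lp}.

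By \eqref{gap} we have $\alpha<\alpha_p$, so $W^{1,p}(K)\subset\B^\alpha_{p,p}(K)$. Let $z$ be the indicator of a point of $V_1\setminus V_0$. For $w\in W_n$, consider $f=\sigma^{-n}(Jz)\circ F_w^{-1}$. Boundedness of $\mathcal R$ gives $\|f\|^p_{\B^\alpha_{p,p}}\lesssim m^{-n}$, whereas $\E_p^{n+1}(f)\gtrsim m^{-n}e^{n\Delta(p)}$. Since $\Delta(p)>0$, the open mapping theorem shows that the inclusion is strict.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

It remains to show that \eqref{gap} also implies the hypotheses of Theorem \ref{retract}. For this we need an estimate which is uniform in the exponent.

\begin{lem}\label{uniform}
Let $C_0=\#G\cdot\#V_0$. For all $r>1$ and $k\ge1$, every $u\in\R^{V_0}$ has an extension $\varphi$ to $V_k$, with values between $\min u$ and $\max u$, such that
\[
M_{r,k}(\varphi)\le C_0^r\,e^{-k\Delta(r)}o(u)^r .
\]
\end{lem}

\begin{proof}
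Let $\|u\|_k$ be the minimum of $(\sum_{W_k}o_w(\varphi)^r)^{1/r}$ over the extensions $\varphi$ of $u$. It is a seminorm. Put $s_k=\min_{o(u)=1}\|u\|_k^r$. Then $s_{k+l}\ge s_ks_l$, and harmonic extension gives $s_k\le C(r)\rho_r^{-k}$. Hence $s_k\le\rho_r^{-k}$.

Let $\varphi$ realize $s_k$, and give each $k$-cell the weight $\lambda_w=\sum_{\gamma\in G}o_{\gamma w}(\varphi)$. By Lemma \ref{reflection}, every connected union of $k$-cells containing two points of $V_0$ has total weight at least $o(\varphi)=1$.

Fix $x\in V_0$. For $y\in V_k\setminus\{x\}$, let $d(y)$ be the least weight of a connected union of $k$-cells containing $x$ and $y$, and put $d(x)=0$. The function $\min(1,d)$ extends $1-\mathbf 1_{\{x\}}$, and its oscillation on $V_w$ is at most $\lambda_w$. So $\|\mathbf 1_{\{x\}}\|_k\le\#G\cdot s_k^{1/r}$. Expanding $u-\min u$ in indicators gives $\|u\|_k\le C_0\rho_r^{-k/r}o(u)$. A truncated minimizer is the required extension.
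\end{proof}

\begin{prop}\label{converse}
If \eqref{gap} holds, then both endpoints are dissipative and all pairs are good.
\end{prop}

\begin{proof}
\emph{Dissipativity.} Let $q$ be an endpoint, let $\delta>0$, and put $r=q+\varepsilon\delta/k$. For large $k$, \eqref{gap} gives $k\Delta(r)\ge c\delta$. For $u\in\Sigma$, let $\varphi$ be the extension given by Lemma \ref{uniform}. Then
\[
M_{r,k}(\varphi)^{1/r}\le Ce^{-c\delta/p_1},
\]
where $C$ does not depend on $\delta$, $k$ or $u$.

We also have $M_{q,k}(\varphi)\le C(\delta)$. If $q>r$, this follows from $g_w(\varphi)\lesssim\sigma^k$ and $k(q-r)=\delta$. If $q<r$, H\"older's inequality gives $M_{q,k}\le(N/m)^{\delta/r}M_{r,k}^{q/r}$.

Apply Lemma \ref{test} with $\mathcal C=W_k$ and $A=-\eta k$, where $\eta=c/(2p_1)$. Since $k|1/q-1/r|\le\delta$, we obtain
\[
1\le Ce^{-\eta\delta}+C(\delta)\,\PP_u(Y_k\le-\eta k)^{1/q'} .
\]
Fix $\delta$ so that the first term is at most $1/2$. Then Lemma \ref{drift}(b) applies.

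\emph{Good pairs.} Let $p_0<r<p_1$. Since $\Delta(r)>0$, Lemma \ref{uniform} gives $k$ such that each $u$ with $o(u)=1$ has an extension with $M_{r,k}\le\frac18$ and $g_w\le\sigma^k$ for $w\in W_k$. By uniform continuity in the exponent, all pairs in a neighborhood of $r$ are good. By compactness, it remains to show that if $(a,b)$ and $(b,b_1)$ are good, then so is $(a,b_1)$.

Take a common $k$ for the two pairs, and put $\Phi(g)=g^a+\Lambda g^b+g^{b_1}$. Starting from $u$ with $o(u)=1$, extend $k$ levels at a time. Use the first pair when $g_w\le1$, and the second when $g_w>1$. In either case, the exponent which is not controlled contributes at most $Cg_w^b$ to $m^{-k}\sum_{v\in W_k}\Phi(g_{wv})$. So \eqref{halving} holds for this $\Phi$ when $\Lambda\ge4C$. After a bounded number of steps, both $M_{a,n}$ and $M_{b_1,n}$ are at most $1/4$. By homogeneity, $(a,b_1)$ is good.
\end{proof}

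\begin{proof}[Proof of Theorem \ref{main}]
Case (1) is Theorem \ref{vicsek}, which also shows that (1) excludes (3). In case (3), the conclusion follows from the density of $\W$ in the interpolation space \cite[Theorem 3.4.2]{BL}.

In case (2), both endpoints are dissipative by Proposition \ref{dissip}. Let $f\in\W$ and $p_0<r<p_1$. By Theorem \ref{weak},
\[
(g_w(f))_w\in\ell^{p_0,\infty}(\omega)\cap\ell^{p_1,\infty}(\omega)\subset\ell^r(\omega),
\]
so $M_{r,n}(f)\to0$. The maps $u\mapsto M_{r,n}(\Psi_0u)^{1/r}$ are seminorms on a finite dimensional space, so they tend to zero uniformly on $\{o(u)\le1\}$. Hence all pairs are good. Theorem \ref{retract} identifies the interpolation space, and Lemma \ref{molecule} gives \eqref{gap}.

Conversely, assume \eqref{gap}. Then $K$ is not of Vicsek type, since $\Delta\equiv0$ on such fractals by Theorem \ref{vicsek}. By Proposition \ref{converse} and Lemma \ref{molecule}, $\W$ contains nonconstant functions. So we are in case (2).
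\end{proof}

\subsection{The Sierpinski gasket}

\begin{cor}
On the Sierpinski gasket, \eqref{scale} fails for all $1<p_0<p<p_1<\infty$. If $p_0\le5/4$ and $p_1\ge13$, the interpolation spaces contain only constants. For uncountably many pairs $(p_0,p_1)$, they are the Besov spaces $\B^\alpha_{p,p}(K)$.
\end{cor}

\begin{proof}
The gasket is not of Vicsek type, which gives the first assertion. Recall that $\rho_2=5/3$. We claim that
\begin{equation}\label{sg}
\frac{2^{q-1}}{1+2(5/6)^q}\le\rho_q\le2^{q-1}.
\end{equation}
The upper bound follows from H\"older's inequality over the $2^n$ cells along a side of the triangle.

For the lower bound, let $Q(u)$ be the sum of $|u(x)-u(y)|^q$ over the three pairs in $V_0$. Up to symmetries and affine changes of values, a nonconstant $u$ has values $0,1,t$ with $\frac12\le t\le1$. Give the values $\frac12$, $\frac t2$, $\frac23$ to the midpoints of the sides with end values $(0,1)$, $(0,t)$, $(1,t)$. The resulting extension $v$ satisfies
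\[
\sum_{i=1}^3Q(v\circ F_i)\le2^{-q}Q(u)+2^{-q}(1+t^q)+4\big(\tfrac5{12}\big)^q\le2^{1-q}\big(1+2(\tfrac56)^q\big)Q(u).
\]
Iterating this extension and using $\E_q^n\ge\E_q^0$ proves \eqref{sg}.

Put $\chi(q)=\log(\rho_q/2^{q-1})\le0$. The function $\Delta$ is the difference between $\chi$ and its chord over $[p_0,p_1]$. We have $\chi(2)=\log(5/6)$. For $q\le5/4$ we have $\chi(q)>\chi(2)$, because $\rho_q>1$ and $2^{1/4}<6/5$. The same holds for $q\ge13$, by \eqref{sg} and $(6/5)^{13}>10$. So if $p_0\le5/4$ and $p_1\ge13$, then $\Delta(2)<0$, and we are in case (3).

The function $\chi$ is continuous. Indeed, for fixed $u$ with $o(u)=1$ we have $\rho_q^{-n}\simeq\min_\varphi\sum_{W_n}o_w(\varphi)^q$, where we may restrict to extensions with $o_w(\varphi)\le1$. This shows that $\rho_q$ is nondecreasing and, by H\"older's inequality, that $(3\rho_q)^{1/q}$ is nonincreasing.

The function $\chi$ is not convex. A convex function bounded above on $(1,\infty)$ is nonincreasing, whereas $\chi(13)>\chi(2)$. So, after subtracting an affine function from $\chi$, we obtain a continuous $\phi$ and points $a<q_*<b$ with $\phi(a)=\phi(b)=0<\phi(q_*)$.

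For $0<t<\phi(q_*)$, let $(p_0(t),p_1(t))$ be the component of $\{\phi>t\}$ containing $q_*$. For this pair, $\Delta=\phi-t$. The functions $p_0(t)$ and $p_1(t)$ are monotone, so both have finite derivatives at almost every $t$. Fix such a $t$. For small $s>0$ we have $p_0(t+s)\le p_0(t)+Cs$, and hence $\phi(p_0(t)+Cs)\ge t+s$. Likewise $\phi(p_1(t)-Cs)\ge t+s$. Since $\Delta$ is continuous and positive between the endpoints, \eqref{gap} holds. So this pair is in case (2), and distinct values of $t$ give distinct pairs.
\end{proof}

\end{document}
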